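\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathfrak{M}}
\newcommand{\Mean}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Quantum variance via Poisson summation]{Quantum variance on a definite quaternion algebra via Poisson summation}
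\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nelson's asymptotic formula for the quantum variance of newforms of level $2^{2N}$ on the definite quaternion algebra of discriminant $23$. Poisson summation on quaternary lattices takes the place of half-integral weight forms, the spectral decomposition of $|\theta|^2$ and the Rallis inner product formula. The error term improves from $O(N2^{-N})$ to $O(\exp(-2^N/200))$. We also remove an extraneous factor $8/3$ from the stated value of the limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Given a family of normalized eigenfunctions $\varphi$ and two observables $\Psi_1,\Psi_2$ of mean zero, the quantum variance problem asks for the asymptotics of
\[
\sum_\varphi \langle |\varphi|^2,\Psi_1\rangle \langle \Psi_2,|\varphi|^2\rangle
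\]
as the family grows. The question goes back to Zelditch \cite{Ze}. On the modular surface it was answered by Luo--Sarnak \cite{LS}, Zhao \cite{Zh} and Sarnak--Zhao \cite{SZ}, who worked with Fourier expansions at the cusp. Nelson \cite{N1} obtained the first answer on a quotient attached to a non-split quaternion algebra. He later extended his method to $p$-adic microlocal lifts \cite{N2} and to compact arithmetic surfaces \cite{N3}.

The three papers follow a common plan, which is the only one we know for the non-split problem. The variance is first written as $\langle \theta h_1,\theta h_2\rangle$, where $\theta$ is an elementary theta function and the $h_k$ are half-integral weight lifts of the observables. Next, a regularized spectral expansion of $|\theta|^2$ (see \cite{N4}) and bounds for matrix coefficients show that this is close to $\|\theta\|^2\langle h_1,h_2\rangle$. Finally, $\langle h_1,h_2\rangle$ is computed from the Hecke equivariance of the lift, the Rallis inner product formula and several local integrals.

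Here we prove the main theorem of \cite{N1} without any of those tools. We need only the classical facts that are also the starting point of \cite{N1}: Eichler's correspondence and Rankin's formula for the norm of a newform. The rest is Poisson summation and two small computations with $2\times 2$ matrices.

\subsection{Statement of main result}\label{sec:statement}
We keep the normalizations of \cite{N1}; details are in \S\ref{sec:prelim}. Let $R$ be a maximal order in the rational quaternion algebra ramified at $\infty$ and $23$. Identify $R\otimes\Z_2$ with $M_2(\Z_2)$, and put
\[
G:=\GL_2(\Q_2),\quad K:=\GL_2(\Z_2),\quad \Gamma:=R[1/2]^\times,\quad \bX:=\Gamma\backslash G,\quad \bY:=\bX/K.
\]
The set $\bY$ has three elements. The mean zero functions on it have an orthonormal basis $\Psi_1,\Psi_2$ of real Hecke eigenfunctions. Write $T_n\Psi_k=\sqrt n\,\lambda_{\Psi_k}(n)\Psi_k$, and let $L(\Psi_k,s)$ be the continuation of $\sum_n\lambda_{\Psi_k}(n)n^{-s}$.

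Let $\mathcal F_N$ be the family of real $L^2$-normalized balanced newforms of level $2^{2N}$ on $\bX$ (\S\ref{sec:families}). With the weights $\iota_\varphi:=L^{(2)}(\ad\varphi,1)$, the variance matrix $V_N$ has entries
\[
V_N^{kl}:=2^{-2N}\sum_{\varphi\in\mathcal F_N}\iota_\varphi\,\mu_\varphi(\Psi_k)\mu_\varphi(\Psi_l),
\qquad \mu_\varphi(\Psi):=\int_{\bX}\Psi\varphi^2 .
\]

\begin{theorem}[Main result]\label{thm:main}~
\begin{enumerate}
\item[(i)] {\bf Convergence.} The matrices $2^NV_N$ tend to a limit $V_\infty$ as $N\to\infty$.
\item[(ii)] {\bf Value of the limit.} For $k,l\in\{1,2\}$,
\[
V_\infty^{kl}=1_{k=l}\,\frac{\pi^2}{184}\bigl(15-4\sqrt2\,\lambda_{\Psi_k}(2)\bigr)L(\Psi_k,\tfrac12).
\]
\item[(iii)] {\bf Error term.} There is an effective absolute constant $C$ such that
\[
|2^NV_N^{kl}-V_\infty^{kl}|\leq C\exp(-2^N/200)\qquad\text{for all }N\geq1.
\]
In particular, the error is $O(N2^{-N})$ with an effective constant.
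\end{enumerate}
\end{theorem}

\subsection{The numerical constant}
In \cite[Theorem 1]{N1} the denominator is printed as $69$ rather than $184$. The printed value is too large by the factor $184/69=8/3$, and the discrepancy comes from a single line. The constants of \cite[\S2.8]{N1} satisfy $\kappa_1=\kappa_0^{-2}2^{-2}$, so that $2^{-4}\kappa_0^2=2^{-6}\kappa_1^{-1}$. In the evaluation of $I_2$ in \cite[\S12.7]{N1}, however, $2^{-4}\kappa_0^2$ is replaced by $2^{-6}\kappa_1^{-1}\zeta_2(1)\zeta_2(2)$. Once the factor $\zeta_2(1)\zeta_2(2)=8/3$ is deleted, that calculation also gives $184$. Our derivation of the constant is independent of it.

\subsection{Method}
Let $\Phi_\varphi$ be the weight $2$ newform attached to $\varphi$, and consider the theta kernel
\[
\Theta_{x,y}:=\sum_{\varphi\in\mathcal F_N}\varphi(x)\varphi(y)\Phi_\varphi\qquad(x,y\in\bX).
\]
Up to a constant, the sum $\sum_\varphi\iota_\varphi\varphi(x)^2\varphi(y)^2$ can be written in two ways:
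\[
\langle\Theta_{x,x},\Theta_{y,y}\rangle=\langle\Theta_{x,y},\Theta_{x,y}\rangle .
\]
The left side is the one used in \cite{N1}. It leads to half-integral weight when the scalars are split off from the quaternions of trace zero. We use the right side.

The function $|\Theta_{x,y}|^2$ is a sum over pairs $\gamma,\gamma'$ in a single quaternary lattice $\Lambda_{x,y}$. After some averaging, only pairs with $\gamma'\equiv\pm\gamma\pmod{2^{N-2}}$ remain. We write $\pm\gamma'=\gamma+2^{N-2}\alpha$ and apply Poisson summation in $\gamma$. This gives a sum over pairs $(\alpha,\beta)$ in which $N$ appears only in the width of a Gaussian. On the standard fundamental domain, the terms with $\alpha\neq0$ are exponentially small in $2^N$. The terms with $\alpha=0$ are ordinary theta series of $\Lambda_{x,y}$ and its dual, whose coefficients are entries of Brandt matrices. Testing against $\Psi_k(x)\Psi_l(y)$ produces the factor $1_{k=l}$, and integrating over the height in the cusp is Hecke's integral for $L(\Psi_k,\frac12)$.

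\subsection{Further perspectives}
Several ingredients are borrowed.
\begin{enumerate}
\item From \cite{N1} we take the construction of $\Theta$ by the pretrace formula, the use of Parseval's identity, and the observation that the conjugation average of the newform projector is supported near the center. Our Lemma \ref{lem:average} is a variant of \cite[Proposition 3]{N1} with a shorter proof. Poisson summation in half of the variables is applied in \cite[\S10]{N1} and \cite{N4} to the unary theta function.
\item The $L^2$-norm of a theta kernel was used to bound fourth moments of eigenforms by Steiner \cite{St}, Khayutin--Steiner \cite{KS} and Khayutin--Nelson--Steiner \cite{KNS}.
\item Evaluating a modular integral by partial Poisson summation, and then separating the degenerate terms, is the technique of Dixon--Kaplunovsky--Louis \cite{DKL} and Borcherds \cite{Bo}; see also \cite{AFP}. For an earlier link between pairs of vectors in these lattices and central $L$-values, compare B\"ocherer--Schulze-Pillot \cite{BSP}.
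\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and measures}
Throughout,
\[
p:=23,\qquad q:=2^N,\qquad \Mat:=M_2(\Z_2),\qquad e(z):=e^{2\pi i z}.
\]
For $a\in\Z_2$, the power $i^a$ is defined through $a\bmod 4$. A bar over a matrix denotes the main involution, so that $\bar\alpha\alpha=\det\alpha$. The symbol $\E$ denotes an average over a finite set or a compact group. We normalize Haar measure on $G$ by $\vol(K)=2$, and give the compact space $\bX$ the quotient by counting measure on $\Gamma$.

\subsection{Lattices}\label{sec:lattices}
For $x,y\in G$, define a lattice of rank four with a positive definite quadratic form by
\[
\Lambda=\Lambda_{x,y}:=x^{-1}R[1/2]y\cap\Mat,\qquad Q(x^{-1}\gamma y):=\nr(\gamma)\,|\det x/\det y|_2 .
\]
Since $\nr(\Gamma)\subseteq2^{\Z}$, these depend only on the images of $x,y$ in $\bX$. For $g_1,g_2\in K$, the map $\gamma\mapsto g_1^{-1}\gamma g_2$ is an isometry from $\Lambda_{x,y}$ onto $\Lambda_{xg_1,yg_2}$. Hence at most nine isometry classes occur. All implied constants below are effectively determined by them.

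At each odd prime, $(\Lambda,Q)$ is $(R,\nr)$ with the form scaled by a unit. At $2$ it is $(\Mat,\delta\det)$ for some $\delta=\delta_{x,y}\in\Z_2^\times$. So $Q$ is integer-valued, with bilinear form
\[
\langle\alpha,\beta\rangle:=Q(\alpha+\beta)-Q(\alpha)-Q(\beta)=\delta\tr(\bar\alpha\beta).
\]
As for the maximal order $R$ itself (see \cite{Vo}), the dual lattice satisfies $\Lambda^\#/\Lambda\cong(\Z/p)^2$. Thus $\Lambda$ has covolume $p$, we have $\Lambda^\#\subset\Mat$, and
\[
\Lambda/2^j\Lambda=\Lambda^\#/2^j\Lambda^\#=\Mat/2^j\Mat\qquad(j\geq0).
\]
For $\beta\in\Lambda^\#$, both $2pQ(\beta)=\langle p\beta,\beta\rangle$ and $p^2Q(\beta)=Q(p\beta)$ are integers. Therefore $Q(\beta)\geq1/p$ unless $\beta=0$.

We use Poisson summation in the following form. Let $w$ be a function on $\Lambda/m\Lambda$, and put $\hat w(\beta):=\E_{\xi\in\Lambda/m\Lambda}\,w(\xi)e(\langle\xi,\beta\rangle/m)$. Then for $\zeta\in\Lambda\otimes\mathbb R$ and $t>0$,
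\begin{equation}\label{eq:poisson}
\sum_{\xi\in\Lambda}w(\xi)\,e\Bigl(-\frac{\langle\xi,\zeta\rangle}{m}\Bigr)e^{-2\pi tQ(\xi)}
=\frac1{pt^2}\sum_{\beta\in\Lambda^\#}\hat w(\beta)\exp\Bigl(-\frac{2\pi Q(\beta+\zeta)}{m^2t}\Bigr).
\end{equation}

\subsection{Hecke operators}
For odd $n\geq1$, let $\Delta_n$ be the set of elements of $R[1/2]$ with norm in $2^{\Z}n$. On $\bX$ we set $T_n\varphi(x):=\sum_{\alpha\in\Delta_n/\Gamma}\varphi(\alpha^{-1}x)$. On $\bY$, the operator $T_n$ is given for every $n\geq1$ by the Brandt matrix (see \cite{Gr}), which in our notation reads
\[
T_n\Psi(x)=\frac12\int_{\bX}\#\{\xi\in\Lambda_{x,y}:Q(\xi)=n\}\,\Psi(y)\,dy.
\]

Fix $k,l\in\{1,2\}$ from now on, and put $a(n):=\sqrt n\,\lambda_{\Psi_k}(n)$ and $L:=L(\Psi_k,\frac12)$. For a locally constant function $F$ on $\bX\times\bX$, write
\[
\I(F):=\int_{\bX}\int_{\bX}\Psi_k(x)\Psi_l(y)F(x,y)\,dx\,dy.
\]
This is a finite sum. Inside $\I$, the letter $\Lambda$ always means $\Lambda_{x,y}$. Since $\Psi_1,\Psi_2$ are orthonormal eigenfunctions of mean zero,
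\begin{equation}\label{eq:brandt}
\I(1)=0,\qquad \I\bigl(\#\{\xi\in\Lambda:Q(\xi)=n\}\bigr)=1_{k=l}\,2a(n)\quad(n\geq1).
\end{equation}

\subsection{Families of newforms}\label{sec:families}
Let $K_{-N_1..N_2}$ be the group of $\sm abcd\in K$ with $2^{N_1}\mid b$ and $2^{N_2}\mid c$. The \emph{new space} consists of the right $K_{-N..N}$-invariant functions on $\bX$ that are orthogonal to all functions invariant under $K_{-N+1..N}$ or under $K_{-N..N-1}$. By multiplicity one and newvector theory, it has an orthonormal basis of real Hecke eigenfunctions, unique up to signs. This basis is $\mathcal F_N$. For $\varphi\in\mathcal F_N$ and odd $n$, write $T_n\varphi=\sqrt n\,\lambda_\varphi(n)\varphi$.

\subsection{Mean values on modular curves}
Let $z=u+iv$ denote a point of the upper half-plane, and let $\mathcal D:=\{|u|\leq\frac12,\ |z|\geq1\}$. If $F$ is invariant under a principal congruence subgroup of level $m$ and integrable on the quotient, its mean for the invariant probability measure is
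\begin{equation}\label{eq:mean}
\Mean(F)=\frac3\pi\int_{\mathcal D}\E_{\sigma\in\SL_2(\Z/m)}F(\sigma^{-1}z)\,\frac{du\,dv}{v^2}.
\end{equation}
The mean does not depend on $m$, and is unchanged when $F$ is composed with an element of $\GL_2^+(\Q)$.

\subsection{Eichler lifts and harmonic weights}\label{sec:classical}
We quote three classical facts.

(a) The series $\sum_n a(n)e(nz)$ is a newform of weight $2$ on $\Gamma_0(p)$ \cite{Ei,Gr}. Consequently $f(t):=\sum_n a(n)e^{-nt}$ decays rapidly at $0$ and $\infty$. Hecke's integral and the Euler factor at $2$ give
\begin{equation}\label{eq:hecke}
\int_0^\infty f(t)\,dt=L,\qquad \sum_{n\text{ odd}}a(n)e^{-nt}=f(t)-a(2)f(2t)+2f(4t).
\end{equation}

(b) For $\varphi\in\mathcal F_N$, put
\[
\Phi_\varphi(z):=v\sum_{n\text{ odd}}\sqrt n\,\lambda_\varphi(n)e(nz).
\]
The functions $\Phi_\varphi/v$ are distinct normalized newforms of weight $2$ on $\Gamma_0(q^2p)$ (see \cite{JL}, \cite[\S2]{Pi}, and \cite[Theorem 3]{AL} for the vanishing of the even coefficients). In particular, $\Mean(\Phi_\varphi\overline{\Phi_{\varphi'}})=0$ for $\varphi\neq\varphi'$.

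(c) By the Rankin--Selberg method \cite[Chapter 13]{Iw},
\[
\Mean(|\Phi_\varphi|^2)=(4\pi)^{-2}\res_{s=1}\sum_{n\text{ odd}}\lambda_\varphi(n)^2n^{-s}.
\]
The Dirichlet series equals $L^{(2)}(\ad\varphi,s)\zeta^{(2p)}(s)/\zeta^{(2p)}(2s)$, where a superscript removes the Euler factors at the primes dividing it. The quotient of zeta functions has residue $\frac6{\pi^2}\cdot\frac23\cdot\frac p{p+1}$, so
\begin{equation}\label{eq:kappa}
\Mean(|\Phi_\varphi|^2)=\kappa\,\iota_\varphi,\qquad \kappa:=\frac{p}{4\pi^4(p+1)}.
\end{equation}

\section{Reduction of the proof of the main result}

\subsection{Two lattice sums}\label{sec:defs}
We write $\E_s$ for the average over the matrices
\begin{equation}\label{eq:s}
s=g_1\begin{pmatrix}\tau&\epsilon\\ \epsilon'&\tau\end{pmatrix}g_1^{-1}\in M_2(\Z/4),
\end{equation}
where $g_1\in K$, $\tau\in\Z/4$ and $\epsilon,\epsilon'\in\{\pm1\}$ are uniform and independent. For $\alpha,\beta\in\Lambda^\#$, set
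\[
W(\alpha,\beta):=1_\Lambda(\alpha)\,\E_{g\in K}\E_s\,i^{\tr(g(\alpha s+\beta))},
\qquad
W_0(\beta):=\E_{(c,d)}W(c\beta,d\beta),
\]
where $(c,d)$ runs over the primitive vectors modulo $4p$. The function $W$ is bounded by $1$ and periodic modulo $4p\Lambda^\#$ in each variable, and $W_0(0)=1$. Put
\[
Q_z(\alpha,\beta):=vQ(\alpha)+Q(u\alpha+\beta)/v,
\]
and define, for $A,t>0$,
\[
H_A(z):=\I\Bigl(\sum_{\alpha,\beta\in\Lambda^\#}W(\alpha,\beta)e^{-AQ_z(\alpha,\beta)}\Bigr),
\qquad
h(t):=\I\Bigl(\sum_{\beta\in\Lambda^\#}W_0(\beta)e^{-tQ(\beta)}\Bigr).
\]
None of these definitions involves $N$.

\subsection{The reduction}
Let $N\geq5$ and $A:=\pi q/16$. We shall show that $h$ is integrable on $(0,\infty)$ and that
\begin{align}
V_N^{kl}&=\frac9{512\,p\kappa}\,\Mean(H_A),\label{eq:step1}\\
\Mean(H_A)&=\frac3{\pi A}\int_0^\infty h(t)\,dt+O\bigl(e^{-\sqrt3A/(2p)}\bigr),\label{eq:step2}\\
\int_0^\infty h(t)\,dt&=1_{k=l}\,\frac p{27(p+1)}\,(15-4a(2))L.\label{eq:step3}
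\end{align}
The algebraic input \eqref{eq:step1} is proved in \S\ref{sec:algebraic} and the analytic input \eqref{eq:step2} in \S\ref{sec:analytic}. The integrability of $h$ and \eqref{eq:step3} are proved, independently of those sections, in \S\ref{sec:main-term}.

These formulas imply Theorem \ref{thm:main}. Indeed,
\[
q\cdot\frac9{512\,p}\cdot\frac{4\pi^4(p+1)}p\cdot\frac{48}{\pi^2q}\cdot\frac p{27(p+1)}=\frac{\pi^2}{8p}=\frac{\pi^2}{184},
\]
while $a(2)=\sqrt2\,\lambda_{\Psi_k}(2)$ and $\sqrt3A/(2p)>q/140$. Thus
\[
qV_N^{kl}-V_\infty^{kl}\ll qe^{-q/140}\ll e^{-q/200}.
\]
The four matrices $V_1,\dots,V_4$ are effectively computable, and are covered by enlarging $C$.

\section{Further remarks}

\subsection{}
It is suggested in \cite[\S6.5]{N1}, as an unverified expectation, that $2^NV_N$ has a nonzero secondary term of order $2^{-N}$. Part (iii) of Theorem \ref{thm:main} shows that this term vanishes.

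\subsection{}
The proof works for any odd prime $p$ in place of $23$. The constant is then $\pi^2/(8p)$ and the error is $O_p(\exp(-c_p2^N))$ for some $c_p>0$. On the other hand, we do use the $K$-invariance of the observables, and we make no claim about the more general settings of \cite{N2,N3}.

\section{Proof of the algebraic input}\label{sec:algebraic}

\subsection{The theta kernel}
Put $J:=K_{-N+1..N-1}$. This is the preimage of the diagonal subgroup of $\GL_2(\Z/2^{N-1})$, so $[K:J]=3q^2/8$. The map $\sm abcd\mapsto(2b/q,2c/q)\bmod2$ is a homomorphism from $J$ onto $(\Z/2)^2$ with kernel $K_{-N..N}$. The $K_{-N..N}$-invariant functions on $\bX$ therefore split orthogonally according to four characters of $J$. Three of these are trivial on $K_{-N+1..N}$ or on $K_{-N..N-1}$. Hence the new space is the eigenspace of the fourth,
\[
\omega\sm abcd:=(-1)^{2(b+c)/q}.
\]
(For general levels, a projector onto the new space is constructed in \cite{N5}.)

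Extend $\omega$ by zero to $M_2(\Q_2)$. Convolution with $\omega/\vol(J)$ is the orthogonal projection onto this eigenspace. Writing its kernel in two ways gives
\[
\sum_{\varphi\in\mathcal F_N}\varphi(x)\varphi(y)=\frac1{\vol(J)}\sum_{\gamma\in\Gamma}\omega(x^{-1}\gamma y).
\]
For odd $n$, applying $T_n$ in the variable $x$ replaces $\Gamma$ by $\Delta_n$ on the right. The set $x^{-1}\Delta_ny\cap K$ consists of the $\gamma\in\Lambda_{x,y}$ with $Q(\gamma)=n$, and $\omega(\gamma)=0$ when $Q(\gamma)$ is even. Summing over $n$, we get
\begin{equation}\label{eq:theta}
\Theta_{x,y}(z):=\sum_{\varphi\in\mathcal F_N}\varphi(x)\varphi(y)\Phi_\varphi(z)
=\frac v{\vol(J)}\sum_{\gamma\in\Lambda_{x,y}}\omega(\gamma)e(Q(\gamma)z).
\end{equation}
By \S\ref{sec:classical}, we have $\Mean(|\Theta_{x,y}|^2)=\kappa\sum_\varphi\iota_\varphi\varphi(x)^2\varphi(y)^2$. Since $\Mean$ is invariant under $\GL_2^+(\Q)$, it follows that
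\begin{equation}\label{eq:parseval}
\kappa q^2V_N^{kl}=\Mean(F),\qquad
F(z):=\I\Bigl(\E_{j\bmod q}\Bigl|\Theta_{x,y}\Bigl(\frac{z+j}q\Bigr)\Bigr|^2\Bigr).
\end{equation}
To prove \eqref{eq:step1}, it remains to show that
\begin{equation}\label{eq:goal}
F=\frac{9q^2}{512\,p}H_A.
\end{equation}

\subsection{Averaging over $K\times K$}
Insert \eqref{eq:theta} into $F$ and open the square. We obtain a sum over $\gamma,\gamma'\in\Lambda\cap K$ of $\omega(\gamma)\omega(\gamma')$ times
\[
P(\gamma,\gamma'):=e\Bigl(\frac{Q(\gamma)z-Q(\gamma')\bar z}q\Bigr).
\]
The average over $j$ imposes $Q(\gamma)\equiv Q(\gamma')$ modulo $q$, that is, $\det(\gamma^{-1}\gamma')\equiv1\pmod q$.

Since $\Psi_k$ and $\Psi_l$ are $K$-invariant, we may replace $(x,y)$ by $(xg_1,yg_2)$ and average over $g_1,g_2\in K$. As $\omega$ is a quadratic character of $J$, we have $\omega(g)\omega(gg')=1_J(g)\omega(g')$ for all $g,g'\in K$. Hence
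\[
\E_{g_1}\,\omega(g_1^{-1}\gamma g_2)\,\omega(g_1^{-1}\gamma'g_2)=[K:J]^{-1}\omega(g_2^{-1}\gamma^{-1}\gamma'g_2).
\]
Using $q^2\vol(J)^2[K:J]=32/3$, we arrive at
\begin{equation}\label{eq:F}
F(z)=\frac{3v^2}{32}\,\I\Bigl(\sum_{\gamma,\gamma'\in\Lambda\cap K}\chi(\gamma^{-1}\gamma')P(\gamma,\gamma')\Bigr),
\end{equation}
where
\[
\chi(g):=1_{\det g\equiv1\,(q)}\;\E_{g_2\in K}\,\omega(g_2^{-1}gg_2).
\]

\begin{lemma}\label{lem:average}
The function $\chi$ on $K$ is supported on $\pm(1+\frac q4\Mat)$. For $Y\in\Mat$,
\[
\chi\bigl(\pm(1+\tfrac q4Y)\bigr)=\eta(Y):=\E_s\,i^{\tr(sY)}.
\]
\end{lemma}

\begin{proof}
Suppose first that $g$ is not scalar modulo $q/2$. Let $2^j\leq q/4$ be the largest power of $2$ modulo which it is scalar; this is the same for all $K$-conjugates of $g$. If a conjugate $g'=\sm abcd$ lies in $J$, then $2^j$ exactly divides $a-d$. Take $r:=\pm q/2^{j+1}$, which is even, and $\nu:=\sm1r01$. Then
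\[
\nu^{-1}g'\nu=\begin{pmatrix}a-rc&b+r(a-d)-r^2c\\c&d+rc\end{pmatrix},
\]
and the upper right entry is congruent to $b+q/2$ modulo $q$. So conjugation by $\nu^{\pm1}$ keeps $g'$ in $J$ and reverses the sign of $\omega(g')$. It follows that $\omega(\nu^{-1}g'\nu)=-\omega(g')$ for every $K$-conjugate $g'$ of $g$, both sides being zero when $g'\notin J$. Thus $\chi(g)=0$.

Consequently, if $\chi(g)\neq0$, then $g$ is congruent modulo $q/2$ to a scalar $m$. The determinant condition gives $m^2\equiv1\pmod{q/2}$, whence $m\equiv\pm1\pmod{q/4}$. This proves the first claim.

As $\chi$ is even, we may now take $g=1+\frac q4Y$. Since $16\mid q$, we have $\det g\equiv1\pmod q$ exactly when $4\mid\tr Y$. Also, $\omega(g)=\cos(\frac\pi2Y_{12})\cos(\frac\pi2Y_{21})$. Therefore
\[
1_{\det g\equiv1\,(q)}\,\omega(g)=\E_{\tau,\epsilon,\epsilon'}\,i^{\tau\tr Y+\epsilon Y_{21}+\epsilon'Y_{12}}.
\]
The exponent is the trace of $\sm\tau\epsilon{\epsilon'}\tau Y$. Averaging over the conjugates of $Y$ gives $\eta(Y)$.
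\end{proof}

\subsection{Poisson summation}
The two signs in Lemma \ref{lem:average} contribute equally to \eqref{eq:F}. For the plus sign, $\gamma'=\gamma+\frac q4\alpha$ with $\alpha\in\Lambda$ arbitrary. Thus
\[
F(z)=\frac{3v^2}{16}\,\I\Bigl(\sum_{\alpha,\gamma\in\Lambda}w_\alpha(\gamma)P(\gamma,\gamma+\tfrac q4\alpha)\Bigr),
\qquad w_\alpha(\gamma):=1_K(\gamma)\,\eta(\gamma^{-1}\alpha).
\]
The function $w_\alpha$ is periodic modulo $4\Lambda$. Put $\xi:=\gamma+\frac q8\alpha$. Then $w_\alpha(\gamma)=w_\alpha(\xi)$ because $32\mid q$. Expanding $Q(\xi\pm\frac q8\alpha)$ and recalling that $A=\pi q/16$, we find
\[
P(\xi-\tfrac q8\alpha,\xi+\tfrac q8\alpha)=e\Bigl(-\frac{\langle\xi,u\alpha\rangle}4\Bigr)\,e^{-4\pi vQ(\xi)/q}\,e^{-AvQ(\alpha)}.
\]
Apply \eqref{eq:poisson} to the sum over $\xi$, with $m=4$, $\zeta=u\alpha$ and $t=2v/q$. The result is
\[
F(z)=\frac{3q^2}{64\,p}\,\I\Bigl(\sum_{\alpha\in\Lambda}\sum_{\beta\in\Lambda^\#}\hat w_\alpha(\beta)e^{-AQ_z(\alpha,\beta)}\Bigr).
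\]
The group $K$ has density $3/8$ in $\Mat$, so
\[
\hat w_\alpha(\beta)=\tfrac38\,\E_{\gamma\in K}\,\eta(\gamma^{-1}\alpha)\,i^{\delta\tr(\bar\gamma\beta)}.
\]
Substitute $g:=\delta\bar\gamma$, which is uniform on $K$ and congruent to $\pm\gamma^{-1}$ modulo $4$. The function $\eta$ is even, since $s$ and $-s$ have the same distribution. Hence $\eta(\gamma^{-1}\alpha)=\eta(g\alpha)=\E_s\,i^{\tr(g\alpha s)}$, and $\hat w_\alpha(\beta)=\frac38W(\alpha,\beta)$. This proves \eqref{eq:goal}, and with it \eqref{eq:step1}.

\section{Proof of the analytic input}\label{sec:analytic}

\subsection{Change of cusp}
Extend $Q$ to a Hermitian form $\|\cdot\|^2$ on $\Lambda\otimes\mathbb C$, so that $Q_z(\alpha,\beta)=\|\alpha z+\beta\|^2/v$. For $\sigma=\sm abcd\in\SL_2(\Z)$, this shows that
\[
Q_{\sigma z}(\alpha,\beta)=Q_z((\alpha,\beta)\sigma),\qquad(\alpha,\beta)\sigma:=(a\alpha+c\beta,\,b\alpha+d\beta).
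\]
A change of variables then gives
\begin{equation}\label{eq:cusp}
H_A(\sigma^{-1}z)=\I\Bigl(\sum_{\alpha,\beta\in\Lambda^\#}W((\alpha,\beta)\sigma)\,e^{-AQ_z(\alpha,\beta)}\Bigr).
\end{equation}
The right side depends only on $\sigma$ modulo $4p$, so we may compute $\Mean(H_A)$ from \eqref{eq:mean} with $m=4p$.

\subsection{The terms with $\alpha\neq0$}
Let $z\in\mathcal D$, so that $v\geq\sqrt3/2$. Note that $A\geq1$, and recall that $Q\geq1/p$ on $\Lambda^\#\setminus\{0\}$. Counting lattice points in balls gives, uniformly in $\zeta\in\Lambda\otimes\mathbb R$,
\[
\sum_{\beta\in\Lambda^\#}e^{-AQ(\zeta+\beta)/v}\ll v^2,
\qquad
\sum_{0\neq\alpha\in\Lambda^\#}e^{-AvQ(\alpha)}\ll e^{-Av/p}.
\]
The terms of \eqref{eq:cusp} with $\alpha\neq0$ thus contribute $\ll v^2e^{-Av/p}\ll e^{-\sqrt3A/(2p)}$.

\subsection{The terms with $\alpha=0$}
We have $(0,\beta)\sigma=(c\beta,d\beta)$, and the bottom row of $\sigma\in\SL_2(\Z/4p)$ is uniformly distributed among primitive vectors. So the average over $\sigma$ of the remaining terms is $h(A/v)$, and
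\[
\Mean(H_A)=\frac3\pi\int_{\mathcal D}h(A/v)\,\frac{du\,dv}{v^2}+O\bigl(e^{-\sqrt3A/(2p)}\bigr).
\]
The term $\beta=0$ does not contribute to $h$, because $\I(1)=0$. Hence $h(t)\ll e^{-t/p}$ for $t\geq1$. The part of $\mathcal D$ with $v<1$ therefore contributes $O(e^{-A/p})$. The part with $v\geq1$ is a strip of width one, and
\[
\int_1^\infty h(A/v)\,\frac{dv}{v^2}=\frac1A\int_0^Ah(t)\,dt=\frac1A\int_0^\infty h(t)\,dt+O(e^{-A/p}).
\]
This proves \eqref{eq:step2}.

\section{Computation of the main term}\label{sec:main-term}

\subsection{Character sums modulo $2$}
In this section, the \emph{rank} of a matrix means the rank of its reduction modulo $2$. A triple $(w_0,w_1,w_2)$ denotes the function with value $w_r$ on matrices of rank $r$.

Sum $(-1)^{\tr(X\xi)}$ over the $X\in M_2(\mathbb F_2)$ of rank $0$, $1$ or $2$. The resulting functions of $\xi$ depend only on its rank, and are respectively
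\[
(1,1,1),\qquad(9,1,-3),\qquad(6,-2,2).
\]
The third is found by taking $\xi=0$, $\diag(1,0)$ and $1$. The second follows because the three add up to $(16,0,0)$. If we put
\[
\rho:=(0,1,3),\qquad\rho^*:=(27,-5,3),
\]
we therefore have
\begin{equation}\label{eq:rho}
\sum_{X\in M_2(\mathbb F_2)}\rho(X)(-1)^{\tr(X\xi)}=\rho^*(\xi).
\end{equation}
Since $X\mapsto\bar X$ preserves rank, this says that $\rho^*=16\hat\rho$ in the notation of \eqref{eq:poisson} with $m=2$.

\begin{lemma}\label{lem:W0}
The function $W_0$ is supported on $2\Lambda^\#$. For $\xi\in\Lambda^\#$,
\[
W_0(2\xi)=\frac{1+p\,1_\Lambda(\xi)}{p+1}\cdot\frac{\rho^*(\xi)}{27}.
\]
\end{lemma}

\begin{proof}
The reductions of $(c,d)$ modulo $p$ and modulo $4$ are independent, so
\[
W_0(\beta)=\E\,1_\Lambda(c\beta)\cdot\E\,i^{\tr(X\beta)},\qquad X:=(cs+d)g\in M_2(\Z/4).
\]
The first factor is $1$ if $\beta\in\Lambda$. Otherwise it is the probability $1/(p+1)$ that $p\mid c$.

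For the second factor, \eqref{eq:s} shows that $X=g_1X_0g_2$, where
\[
X_0:=\begin{pmatrix}c\tau+d&c\epsilon\\c\epsilon'&c\tau+d\end{pmatrix}
\]
and $g_1,g_2$ are uniform on $K$, independent of each other and of $X_0$. The matrix $X_0$ is invertible unless $c$ and $c\tau+d$ are both odd, which happens with probability $\frac23\cdot\frac12=\frac13$. In that case it has rank one, and its determinant $1-\epsilon\epsilon'$ is equally likely to be $0$ or $2$ modulo $4$.

Now $M_2(\Z/4)$ has $96$ invertible elements and $144$ elements of rank one. The latter form two $K\times K$-orbits, represented by $\diag(1,0)$ and $\diag(1,2)$. These orbits have the same size, because $\det(X+2Y)\equiv\det X+2\tr(\bar XY)\pmod4$. So $X$ takes each invertible value with probability $\frac23\cdot\frac1{96}=\frac3{432}$, and each value of rank one with probability $\frac13\cdot\frac1{144}=\frac1{432}$. In other words, its distribution is $\rho/432$.

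As $\rho$ is periodic modulo $2$, the average $\E\,i^{\tr(X\beta)}$ vanishes unless $\beta=2\xi$ with $\xi\in\Lambda^\#$. In that case it equals $\frac{16}{432}\rho^*(\xi)=\frac1{27}\rho^*(\xi)$ by \eqref{eq:rho}.
\end{proof}

\subsection{Hecke's integral}
For a triple $w$, put
\[
\vartheta_w(t):=\I\Bigl(\sum_{\xi\in\Lambda}w(\xi)e^{-tQ(\xi)}\Bigr),\qquad Z(w):=\int_0^\infty\vartheta_w(t)\,dt.
\]
Define $\vartheta^\#_w$ and $Z^\#(w)$ in the same way with $\Lambda^\#$ in place of $\Lambda$.

An element $\xi\in\Lambda$ has rank $0$ exactly when $\xi\in2\Lambda$, and rank $2$ exactly when $Q(\xi)$ is odd. By \eqref{eq:brandt} and \eqref{eq:hecke}, the functions $\vartheta_w$ for $w=(1,1,1)$, $(1,0,0)$, $(0,0,1)$ are thus $2\cdot1_{k=l}$ times
\[
f(t),\qquad f(4t),\qquad f(t)-a(2)f(2t)+2f(4t),
\]
respectively. Hence every $\vartheta_w$ is integrable, and
\[
Z(w)=1_{k=l}\,2L\Bigl(w_1+\frac{w_0-w_1}4+(w_2-w_1)\frac{3-a(2)}2\Bigr).
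\]
In particular,
\begin{equation}\label{eq:Z}
Z(\rho^*)=4Z(\rho)=1_{k=l}\,2(15-4a(2))L.
\end{equation}

\subsection{Completion of the proof}
Formula \eqref{eq:poisson} with $m=2$ and $\zeta=0$ gives
\[
\vartheta_\rho(2\pi t)=\frac1{16pt^2}\,\vartheta^\#_{\rho^*}\Bigl(\frac\pi{2t}\Bigr).
\]
Integrating over $t>0$, we see that $\vartheta^\#_{\rho^*}$ is integrable and that
\[
Z^\#(\rho^*)=4pZ(\rho)=pZ(\rho^*).
\]
By Lemma \ref{lem:W0},
\[
h(t)=\frac{\vartheta^\#_{\rho^*}(4t)+p\,\vartheta_{\rho^*}(4t)}{27(p+1)}.
\]
So $h$ is integrable, and \eqref{eq:Z} yields
\[
\int_0^\infty h(t)\,dt=\frac{2pZ(\rho^*)}{4\cdot27(p+1)}=1_{k=l}\,\frac p{27(p+1)}\,(15-4a(2))L.
\]
This is \eqref{eq:step3}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
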